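\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{End Vertices of Lexicographic Breadth-First Search\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a graph search can visit a given vertex last is NP-complete for each of the six standard searches. For four of them, dynamic programming over vertex sets solves the problem in $2^n\cdot n^{O(1)}$ time. The two lexicographic searches remember the order of their visits, and for them the bound has stayed at $n!\cdot n^{O(1)}$. We give a deterministic algorithm for lexicographic breadth-first search that takes $2^{O(n)}$ time and polynomial space on every graph. It also decides whether the search can respect an arbitrary partial order. The algorithm comes from a description of all the solutions as a union of $2^{O(n)}$ simple families. One ingredient is a sparsification theorem for partial orders: the linear extensions of any partial order on $n$ elements are those of $2^{O(n)}$ partial orders with $O(n)$ cover relations each. For lexicographic depth-first search we find a barrier. On $n$ vertices it can express constraint satisfaction problems with $n^{\Omega(n)}$ assignments, so an $n^{o(n)}$-time algorithm would solve them in subexponential time.
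\end{abstract}

\section{Introduction}

A graph search visits the vertices of a graph one at a time, using the visited vertices to decide which may come next. Besides breadth-first search (\textsc{bfs}) and depth-first search (\textsc{dfs}), the standard searches are their lexicographic refinements \textsc{lbfs}~\cite{rtl} and \textsc{ldfs}~\cite{ck}, maximum cardinality search (\textsc{mcs})~\cite{ty}, and maximal neighborhood search (\textsc{mns})~\cite{ck}. Among the last four, \textsc{lbfs} has the widest use. It recognizes chordal graphs~\cite{rtl} and interval graphs~\cite{cos,clw}, and it computes modular decompositions~\cite{tchp}. Several of these algorithms depend on properties of the vertex visited last.

This led Corneil, K\"ohler, and Lanlignel~\cite{ckl} to the \emph{end vertex problem}: given a graph and a vertex $z$, can the search break its ties so that it ends with $z$? The problem is NP-complete for all six searches~\cite{ckl,chm,beisegel}, and most later work has dealt with special graph classes~\cite{gh,beisegel,crww}. Scheffler~\cite{scheffler} introduced the more general \emph{partial search order problem}, which asks for a search ordering that extends a given partial order on the vertices. He also gave polynomial-time algorithms for several restricted cases.

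Much less is known about general graphs. With $n$ vertices, one can try all $n!$ orderings. Kratsch, Liedloff, and Meister~\cite{klm} solved the end vertex problems of \textsc{bfs} and \textsc{dfs} in $2^n\cdot n^{O(1)}$ time. Cao, Rong, Wang, and Wang~\cite{crww} asked which of the six end vertex problems can be solved in $2^{O(n)}$ time. They gave $2^n\cdot n^{O(1)}$-time algorithms for \textsc{bfs}, \textsc{dfs}, and \textsc{mcs}, and the last of these works unchanged for \textsc{mns}. These algorithms need to remember only $O(n)$ bits about a partial search. A lexicographic search, in contrast, maintains an \emph{ordered} partition of the unvisited vertices. A matching between the visited and the unvisited vertices is enough to make it record its entire history. To our knowledge, no $n^{o(n)}$-time algorithm was known for either lexicographic search. Our main result answers the question for \textsc{lbfs}.

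\begin{theorem}\label{thm:main}
The \textsc{lbfs} end vertex problem, and more generally the \textsc{lbfs} partial search order problem, can be solved deterministically in $2^{O(n)}$ time and polynomial space on all graphs.
\end{theorem}

The algorithm rests on a description of all the solutions. A \emph{plan}, defined in Section~\ref{sec:plans}, divides the vertex set recursively into blocks and places precedence constraints on the children of each block. In some blocks, the order of the children is dictated by the vertices visited earlier. In the others, the search may take any order that obeys the local constraints. Whatever it chooses there, the constraints in the dictated blocks hold automatically. A plan thus generates a family of orderings, possibly $n^{\Omega(n)}$ of them, and it can be followed without backtracking.

\begin{theorem}\label{thm:plans}
Given a graph $G$ and a partial order $P$ on its vertices, we can list $2^{O(n)}$ plans such that the orderings they generate are precisely the \textsc{lbfs} orderings of $G$ that extend $P$. The listing takes $2^{O(n)}$ time and polynomial space.
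\end{theorem}

The idea is to trace each constraint back to its cause. If \textsc{lbfs} prefers $u$ to $v$, it is because of the first visited vertex that is adjacent to exactly one of them. Thus a constraint ``$u$ before $v$'' becomes a choice of the first vertex of a set. Such choices are cheap in bulk: over all orderings of $n$ elements, the first elements of $n$ fixed sets form at most $4^n$ patterns. However, making $n$ vertices first in their sets creates up to $n^2$ new constraints, and tracing all of those back could reveal the whole ordering. The following theorem, which is not about graph searches, brings the number of constraints down to linear again.

\begin{theorem}\label{thm:posets}
For every partial order $P$ on $n$ elements, there are $2^{O(n)}$ partial orders on the same elements, each with at most $18n$ cover relations, such that an ordering extends $P$ if and only if it extends one of them.
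\end{theorem}

We apply it at most once to each block. The remaining task is to show that the blocks themselves can be described with $O(n)$ bits, however deeply they are nested. We make no attempt to optimize the constant in the exponent, and it is large.

For \textsc{ldfs} we have no such algorithm, and our last result explains the difficulty. In a \emph{binary constraint satisfaction problem} (binary \textsc{csp}), each constraint lists the allowed pairs of values for two variables. The \emph{degree} of an instance is the largest number of constraints on one variable.

\begin{theorem}\label{thm:ldfs}
For every $\Delta\ge 1$ there is an $\varepsilon>0$ with the following property. Given a binary \textsc{csp} of degree at most $\Delta$ with $N$ variables and $q$ values, where $2\le q\le N^\varepsilon$, we can construct in polynomial time a graph on $O(N\log q/\log N)$ vertices and a vertex $z$ such that the instance is satisfiable if and only if $z$ is an \textsc{ldfs} end vertex.
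\end{theorem}

An $n^{o(n)}$-time algorithm for \textsc{ldfs} would therefore solve these instances in $q^{o(N)}$ time. A $2^{O(n)}$-time algorithm would solve 3-\textsc{sat} with $m$ clauses in $2^{O(m/\log m)}$ time. It would also solve instances with $N^\varepsilon$ values and arbitrary constraint tables in $2^{O(N)}$ time, a problem of the kind studied by Marx~\cite{marx}. We state Theorem~\ref{thm:ldfs} as a reduction and claim no lower bound. In particular, nothing here assumes the exponential time hypothesis, which recent work treats as refuted~\cite{sh}. Figure~\ref{fig:summary} summarizes the situation.

\begin{figure}[h]
\centering\small
\begin{tabular}{lll}
\toprule
search & previous bound & this paper\\
\midrule
\textsc{bfs}, \textsc{dfs} & $2^n$ \cite{klm,crww} & \\
\textsc{mcs}, \textsc{mns} & $2^n$ \cite{crww} & \\
\textsc{lbfs} & $n!$ & $2^{O(n)}$\\
\textsc{ldfs} & $n!$ & expresses \textsc{csp}s with $n^{\Omega(n)}$ assignments\\
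\bottomrule
\end{tabular}
\caption{The end vertex problem on general graphs, with polynomial factors omitted.}
\label{fig:summary}
\end{figure}

\section{Preliminaries}

Graphs are simple and undirected unless called digraphs, and they need not be connected. We write $N(v)$ for the neighborhood of $v$ and $G[X]$ for the subgraph induced by $X$. Logarithms are to base two. A vertex $x\notin\{u,v\}$ \emph{distinguishes} $u$ and $v$ if it is adjacent to exactly one of them. A vertex $x\notin X$ \emph{splits} $X$ if it distinguishes two vertices of $X$.

We write $u<_\sigma v$ if $u$ precedes $v$ in an ordering $\sigma$. An \emph{interval} of $\sigma$ is a set of consecutive vertices. An ordering $\sigma$ of $V(G)$ is an \emph{\textsc{lbfs} ordering} if the following holds for all $u<_\sigma v$: if some vertex before $u$ distinguishes $u$ and $v$, then the \emph{earliest} such vertex is adjacent to $u$. Replacing ``earliest'' by ``latest'' defines \emph{\textsc{ldfs} orderings}. These definitions restate the usual ones by labels; see~\cite{ck}. For both searches, if $Y$ is the set of vertices before $u$, then
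\begin{equation}\label{eq:max}\tag{$\star$}
\text{no vertex $v$ after $u$ has } N(u)\cap Y\subsetneq N(v)\cap Y.
\end{equation}

We present our algorithm as a \emph{decoder}. This is a deterministic polynomial-time procedure that knows the input, does not know a certain ordering $\sigma$, and reads an \emph{advice} string that may depend on $\sigma$. An object \emph{costs $b$ bits} if, for every $\sigma$, the decoder computes it after reading at most $b$ bits of suitable advice. An integer $a\ge0$ costs $a+1$ bits in unary, and an integer $a\ge1$ costs $O(1+\log a)$ bits in a self-delimiting binary code. The costs of successive steps add up.

The next lemma is an algorithmic form of two standard facts: the greedy algorithm produces the vertices of a submodular base polytope~\cite{edmonds}, and a vertex of a Minkowski sum determines its summands. Let $g$ be an integer-valued submodular function on the subsets of $U$ with $g(\emptyset)=0$, and let $\sigma$ be an ordering of $U$. The \emph{gain} of $u\in U$ is $g(Y\cup\{u\})-g(Y)$, where $Y$ is the set of elements before $u$.

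\begin{lemma}\label{lem:gains}
Let $g_1,\ldots,g_k$ be such functions on $U$, computable in polynomial time, and let $\gamma_i(u)$ be the gain of $u$ for $g_i$ under a common unknown ordering $\sigma$. All the gains can be computed in polynomial time from the sums $d(u)=\sum_i\gamma_i(u)$, $u\in U$.
\end{lemma}
\begin{proof}
Write $\gamma_i(X)=\sum_{u\in X}\gamma_i(u)$. Adding the elements of $X$ in the order of $\sigma$ and using submodularity gives $\gamma_i(X)\le g_i(X)$. Call $X$ \emph{tight} if equality holds for every $i$. This is equivalent to $\sum_{u\in X}d(u)=\sum_i g_i(X)$, which we can test.

The empty set is tight. Suppose that $X\ne U$ is tight, and let $u$ be the first element of $\sigma$ outside $X$. Since $X$ contains all elements before $u$, submodularity gives
\[
g_i(X\cup\{u\})\le g_i(X)+\gamma_i(u)=\gamma_i(X\cup\{u\}),
\]
so $X\cup\{u\}$ is tight. We can therefore grow a chain of tight sets from $\emptyset$ to $U$, trying all elements at each step. Whenever $X$ and $X\cup\{v\}$ are consecutive in the chain, $\gamma_i(v)=g_i(X\cup\{v\})-g_i(X)$.
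\end{proof}

For the rank function of a matroid, the elements of gain one form the \emph{greedy basis}.

\begin{corollary}\label{cor:bases}
The greedy bases of given matroids on $U$, of total rank $\rho$, together cost $|U|+\rho$ bits. In particular, given sets $S_i\subseteq U$ and numbers $k_i\le|S_i|$, the sets of the first $k_i$ elements of each $S_i$ together cost $|U|+\sum_i k_i$ bits. The same holds for the last $k_i$ elements.
\end{corollary}
\begin{proof}
Give the sums $d(u)$ in unary. For the second assertion, use the rank functions $g_i(X)=\min\{k_i,|X\cap S_i|\}$. For the third, reverse the ordering.
\end{proof}

\section{Sparsifying a partial order}

An ordering \emph{respects} a digraph if the tail of every arc precedes its head. A digraph $E$ \emph{implies} a digraph $P$ on the same vertices if, for every arc $(p,u)$ of $P$, there is a directed path from $p$ to $u$ in $E$. The proof below moves all constraints onto a sample of at most half of the elements and then recurses. This use of a sample is borrowed from the minimum spanning tree algorithm of Karger, Klein, and Tarjan~\cite{kkt}.

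\begin{lemma}\label{lem:sparse}
Let $P$ be a digraph on a set $U$ of $r$ elements, and let $\sigma$ be an unknown ordering that respects $P$. At a cost of $42r$ bits, the decoder can find a digraph $E$ on $U$ with at most $18r$ arcs that implies $P$ and is respected by $\sigma$.
\end{lemma}
\begin{proof}
We use induction on $r$. There is nothing to do when $r\le1$.

Consider a set $R\subseteq U$. For $u\in U$, list the in-neighbors of $u$ from the latest to the earliest. Let $T(u)$ be the initial part of this list up to and including its first member of $R$, or the whole list if it has no member of $R$. If each element is put into $R$ independently with probability $1/4$, then the expected size of $R$ is $r/4$, and that of each $T(u)$ is at most $4$. By Markov's inequality, each of the events $|R|>r/2$ and $\sum_u|T(u)|>8r$ has probability less than $1/2$. Fix a set $R$ for which neither occurs.

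The set $R$ costs $r$ bits, and the numbers $|T(u)|$ cost $9r$ bits in unary. Since $T(u)$ consists of the last $|T(u)|$ in-neighbors of $u$ in $\sigma$, these sets cost another $9r$ bits by Corollary~\ref{cor:bases}. We put into $E$ the arcs $(p,u)$ with $p\in T(u)$.

If $(p,u)$ is an arc of $P$ with $p\notin T(u)$, then $T(u)$ has a unique member $\ell(u)$ in $R$, and $p<_\sigma\ell(u)$. Let $P'$ consist of the arcs $(p,\ell(u))$ obtained in this way. For each $p$ with an out-neighbor in $P'$, let $h(p)\in R$ be the earliest one. These elements cost $2r$ bits by Corollary~\ref{cor:bases}. We put the arcs $(p,h(p))$ into $E$, and let
\[
P''=\{(h(p),v): (p,v)\in P',\ v\ne h(p)\}.
\]
This is a digraph on $R$, and $\sigma$ respects it. We apply the induction hypothesis to $P''$ and add the resulting arcs to $E$.

Every arc of $E$ is respected by $\sigma$. An arc $(p,u)$ of $P$ either belongs to $E$, or is implied by the arc $(p,h(p))$, a possibly empty path from $h(p)$ to $\ell(u)$, and the arc $(\ell(u),u)$. There are at most $9r+18(r/2)=18r$ arcs, and the cost is at most $21r+42(r/2)=42r$ bits.
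\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
Run the decoder of Lemma~\ref{lem:sparse} on all strings of $42n$ bits. Keep the outputs that are acyclic, imply $P$, and have at most $18n$ arcs, and take their transitive closures. An ordering that extends one of them extends $P$. The converse is Lemma~\ref{lem:sparse}.
\end{proof}

\section{Plans for lexicographic breadth-first search}\label{sec:plans}

A \emph{block tree} of $G$ is a rooted unordered tree whose nodes, called \emph{blocks}, are nonempty vertex sets. The root is $V(G)$, the leaves are the single vertices, and each inner block $B$ is partitioned by its $r(B)\ge2$ children. Hence $\sum_B(r(B)-1)=n-1$ and $\sum_B r(B)<2n$. Each inner block $B$ is declared to be of one of three kinds.
\begin{itemize}
\item If $B$ is \emph{sorted}, nothing further is required.
\item If $B$ is \emph{free}, then either its children are the components of $G[B]$, or $B$ is a clique and its children are its vertices.
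\item If $B$ is \emph{headed}, then it has two children, the \emph{head} and the \emph{tail}, and the head is a clique.
\end{itemize}
The \emph{representative} of a block is its vertex of smallest index in the input.

Suppose that each inner block $A$ is given an acyclic digraph $E_A$ on its children. For disjoint blocks $X$ and $Y$ with lowest common ancestor $A$, we write $X\prec Y$ if $E_A$ has a directed path from the child containing $X$ to the child containing $Y$. This applies to single vertices too. The tree and the digraphs form a \emph{plan} if the following conditions hold.
\begin{enumerate}[(P1)]
\item In each headed block, $\text{head}\prec\text{tail}$.
\item Let $B$ be an inner block and $y\notin B$. If $B$ is sorted and $y$ splits a child of $B$, or if $B$ is not sorted and $y$ splits $B$, then $B\prec y$.
\item The representatives of any two children of a sorted block $B$ are distinguished by some vertex $x\prec B$.
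\item For each sorted block $B$ and each arc $(X,Y)$ of $E_B$, there is a vertex $x\prec B$ that is adjacent to the representative of $X$ and not to that of $Y$, and such that $x\prec y$ for every other vertex $y\notin B$ distinguishing these representatives.
\end{enumerate}
All the conditions can be checked in polynomial time.

A plan \emph{generates} the orderings that can be produced by the following depth-first traversal, which lists the vertices as it reaches the leaves. On entering an inner block $B$, it fixes the order of the children of $B$. If $B$ is not sorted, it chooses any order that respects $E_B$. If $B$ is sorted, it ignores $E_B$ and sorts the children lexicographically: $X$ precedes $Y$ if the first listed vertex that distinguishes their representatives is adjacent to the representative of $X$. The next proof shows that there are no ties.

\begin{lemma}\label{lem:sound}
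Every ordering $\tau$ generated by a plan is an \textsc{lbfs} ordering, and $u\prec v$ implies $u<_\tau v$.
\end{lemma}
\begin{proof}
We first show, by induction along the traversal, that the order fixed at each inner block $B$ respects $E_B$. We may assume that $B$ is sorted. If $x\prec B$, then the lowest common ancestor of $x$ and $B$ was entered before $B$, so $x$ has already been listed by the induction hypothesis. By (P3), there are no ties. Now let $(X,Y)$ be an arc of $E_B$, and let $x$ be the vertex given by (P4). It has been listed, and so all blocks containing it were entered before $B$. By the induction hypothesis, $x$ precedes every $y$ with $x\prec y$. Thus $x$ is the first listed vertex that distinguishes the two representatives, and $X$ is placed before $Y$. This completes the induction and proves the second assertion.

For the first assertion, let $u<_\tau v$, and let $A$ be their lowest common ancestor. Suppose that $A$ is sorted. By (P2), no vertex before $A$ splits a child of $A$. Hence $u$ and $v$ have the same neighbors before $A$ as the representatives of the children containing them. The earliest vertex that distinguishes $u$ and $v$ therefore lies before $A$ and is adjacent to $u$.

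Suppose that $A$ is not sorted, and let $x<_\tau u$ distinguish $u$ and $v$. By (P2), $x\in A$. If $A$ is a clique, then $x$ is adjacent to $u$. The same is true if $A$ is headed, because by (P1) both $x$ and $u$ are in the head. If the children of $A$ are the components of $G[A]$, then $x$ is not in the component of $v$, so again $x$ must be adjacent to $u$.
\end{proof}

\section{Lexicographic breadth-first search on general graphs}

Throughout this section, $\sigma$ is an \textsc{lbfs} ordering of $G$ that extends $P$. We show that a plan generating $\sigma$ costs $O(n)$ bits.

We first define \emph{the block tree of $\sigma$}, starting from the root. It is a variant of the decomposition of an \textsc{lbfs} ordering into slices~\cite{cos,tchp}, arranged so that it does not record the order within a clique or among components. Let $B$ be a block with at least two vertices that is an interval of $\sigma$.
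\begin{itemize}
\item If some vertex before $B$ splits $B$, then $B$ is sorted. Two of its vertices belong to the same child when they have the same neighbors before $B$.
\item Otherwise, if $G[B]$ is disconnected or complete, then $B$ is free.
\item Otherwise $B$ is headed, and its head is the longest prefix of $B$ that is a clique.
\end{itemize}
The first assertion below allows the recursion to continue.

\begin{proposition}\label{prop:blocks}
The children of $B$ are intervals of $\sigma$. If $B$ is headed, then its head is a maximal clique of $G[B]$, and every vertex of $B$ but the first has an earlier neighbor in $B$.
\end{proposition}
\begin{proof}
Write the neighbors that a vertex of $B$ has before $B$ as a $0$--$1$ vector, in the order of $\sigma$. By the definition of \textsc{lbfs}, these vectors are lexicographically nonincreasing along $B$. This settles the sorted case.

In the other cases the vectors are all equal. Let $Y$ be a proper prefix of $B$ and $u$ the next vertex. By \eqref{eq:max}, if some vertex of $B\setminus Y$ has a neighbor in $Y$, then so does $u$. Hence a component of $G[B]$ is finished before another is begun, and each of its vertices but the first has an earlier neighbor in it. Likewise, if some vertex of $B\setminus Y$ is adjacent to all of $Y$, then so is $u$. Hence the head is a maximal clique.
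\end{proof}

A head has at least two vertices, and it is a free block whose children are leaves. In particular, different heads are disjoint.

The decoder builds this tree from the top down. It has to learn how each block is partitioned by the vertices before it, and it has to learn the heads. The next two lemmas bound these costs.

\begin{lemma}\label{lem:partitions}
Suppose that the decoder knows an inner block $A$ and its children. It can find which children are sorted, and the children of those, at a cost of $2r(A)+2\sum_B r(B)$ bits, where the sum is over the sorted children $B$ of $A$.
\end{lemma}
\begin{proof}
For a child $B$ of $A$, let $W_B$ be the vector space $\mathbb F_2^B$ modulo the all-one vector. A vertex $x\notin B$ gives an element of $W_B$, namely the characteristic vector of $N(x)\cap B$. For another child $Y$ of $A$, let $W_B(Y)$ be the span of the vectors given by the vertices of $Y$. Let $W_B(B)=W_B$. The function
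\[
g_B(\mathcal Y)=\dim\sum_{Y\in\mathcal Y}W_B(Y)
\]
on sets of children of $A$ is submodular. Let $\gamma_B$ denote its gains when the children are ordered as in $\sigma$.

No vertex before $A$ splits $B$. Hence the siblings before $B$ span the same subspace $W'_B$ of $W_B$ as all the vertices before $B$. Let $\rho(B)=\dim W'_B$. If $B$ is not sorted, then $\rho(B)=0$. If it is sorted, then $\rho(B)<r(B)$, because the vectors in $W'_B$ are constant on each child of $B$. Moreover,
\[
\sum_{Y\text{ before }B}\gamma_B(Y)=\rho(B),\qquad \gamma_B(B)=|B|-1-\rho(B),
\]
and $\gamma_B(Y)=0$ for $Y$ after $B$.

For each child $Y$, the advice gives $\rho(Y)$ and $e(Y)=\sum_{B\ne Y}\gamma_B(Y)$ in unary. Since $\sum_Y e(Y)=\sum_B\rho(B)$, this is within the stated cost. The decoder now knows $\sum_B\gamma_B(Y)=|Y|-1-\rho(Y)+e(Y)$, so it finds all the gains by Lemma~\ref{lem:gains}. The space $W'_B$ is the sum of the spaces $W_B(Y)$ with $Y\ne B$ and $\gamma_B(Y)>0$. Finally, two vertices of $B$ have the same neighbors before $B$ if and only if every vector of $W'_B$ takes the same value on them.
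\end{proof}

The root is not sorted. Once a block $B$ is known not to be sorted, $G[B]$ tells the decoder whether it is free or headed, and in the former case gives its children.

The heads need more care. There may be $\Omega(n)$ headed blocks, so we cannot afford $\log n$ bits for each. We combine the branching rule behind the Moon--Moser bound on maximal cliques~\cite{mm} with the observation that a vertex cannot have small degree in many headed blocks.

\begin{lemma}\label{lem:heads}
Finding the head of each headed block, given that block, costs $O(n)$ bits in total.
\end{lemma}
\begin{proof}
Fix a largest child of each inner block, and call the other children \emph{light}. A light block has at most half the size of any block that properly contains it. So for each $j\ge0$, the light blocks with size in $[2^j,2^{j+1})$ are disjoint, and there are at most $n/2^j$ of them. It follows that
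\begin{equation}\label{eq:light}
\sum_{Y\text{ light}}\log(1+|Y|)=O(n).
\end{equation}

Let $C$ be a headed block with head $K$. The \emph{cells} of $C$ are the classes of vertices of $C\setminus K$ with equal neighborhoods in $K$. No vertex before $C$ splits $C$. Hence the cells are the children of the tail if the tail is sorted, and otherwise the tail is the only cell. All cells but one, which we call $H$, are therefore light blocks. Let $\delta(C)=|C\setminus H|$, and let $\lambda(C)$ be the number of vertices of degree less than $\delta(C)$ in $G[C]$.

Since $K$ is a maximal clique of $G[C]$, some $v\in K$ has no neighbor in $H$. Its degree in $G[C]$ is less than $\delta(C)$. The advice gives $\delta(C)$ and the position of $v$ among these $\lambda(C)$ vertices.

The decoder finds the other vertices of $K$ one at a time. Let $D$ be the set of common neighbors in $C$ of those already found. It consists of the rest of $K$ and some whole cells other than $H$. If $D$ is empty, we are done. Otherwise, the decoder picks $w\in D$ minimizing $|D\setminus N(w)|$. By the maximality of $K$, the set $D\setminus N(w)$ contains a vertex $v'$ of $K$, possibly $w$ itself. The advice gives its position in this set, which is at most
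\[
|D\setminus N(w)|\le|D\setminus N(v')|=1+\sum_Y|Y|\le\prod_Y(1+|Y|).
\]
Here $Y$ ranges over the cells that leave $D$ when $v'$ is found. Each cell leaves at most once, so $K$ costs
\[
O\Big(|K|+\sum_{\text{cells }Y\ne H}\log(1+|Y|)+\log\delta(C)+\log\lambda(C)\Big)
\]
bits. Over all headed blocks, the first term sums to at most $n$, and the second to $O(n)$ by \eqref{eq:light}. For the other two, let $\mathcal C_j$ be the set of headed blocks $C$ with $2^j\le\delta(C)<2^{j+1}$. We claim that
\begin{equation}\label{eq:counts}
|\mathcal C_j|\le 2n/2^j\qquad\text{and}\qquad\sum_{C\in\mathcal C_j}\lambda(C)\le2^{j+1}n.
\end{equation}

For the first bound, it suffices to show that no vertex lies in three of the sets $C\setminus H$ with $C\in\mathcal C_j$. Suppose that one does, for blocks $C''\subset C'\subset C$. A headed block properly contained in $C$ lies within a cell of $C$. The cell containing $C'$ is not $H$, so $|C'|\le\delta(C)<2^{j+1}$. For the same reason, $C''$ lies in a light cell of $C'$, so $|C''|<2^j$. This contradicts $\delta(C'')\ge2^j$.

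For the second bound, let $C'\subset C$ be distinct headed blocks. The first vertex of $C'$ is in the tail of $C$. By Proposition~\ref{prop:blocks}, it has a neighbor $x\in C$ that comes before $C'$. Since $C'$ is not sorted, $x$ is adjacent to all of $C'$. Thus the degree of a vertex strictly decreases along the chain of headed blocks containing it. It is less than $2^{j+1}$ in at most $2^{j+1}$ of them, which proves \eqref{eq:counts}.

Finally, $\log\lambda\le3j+\lambda/8^j$ for every $\lambda\ge1$. By \eqref{eq:counts},
\[
\sum_C\big(\log\delta(C)+\log\lambda(C)\big)\le\sum_{j\ge0}\Big((4j+1)\frac{2n}{2^j}+\frac{2n}{4^j}\Big)=O(n).\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:partitions} and~\ref{lem:heads}, the block tree of $\sigma$ costs $O(n)$ bits. We turn to the digraphs. For two children of a sorted block $B$, their \emph{pivot} is the earliest vertex in $\sigma$ that distinguishes their representatives. It lies before $B$ and is adjacent to the representative of the earlier child. The decoder will ask for pivots one block at a time. To make this affordable, it first obtains a short list of candidates for each block.

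\begin{lemma}\label{lem:pivots}
Given the block tree of $\sigma$, at a total cost of $3n$ bits the decoder can find, for each sorted block $B$, a set $F_B$ of fewer than $r(B)$ vertices before $B$ that contains the pivot of every pair of children of $B$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of representatives of the children of $B$. Map each $x\notin B$ to the characteristic vector of $N(x)\cap Z$ in $\mathbb F_2^Z$ modulo the all-one vector, and map each $x\in B$ to zero. This defines a matroid on $V(G)$ of rank less than $r(B)$. The ranks of all these matroids sum to less than $n$, so their greedy bases cost $2n$ bits by Corollary~\ref{cor:bases}. One more bit for each element of each basis tells whether it is before $B$. Let $F_B$ consist of those that are.

The vector of a pivot takes different values on the two representatives concerned, whereas all earlier vectors take equal values on them. It is not in their span, so the pivot is in $F_B$.
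\end{proof}

We say that a sorted block $B$ \emph{depends on} a block $A$ if $A\cap F_B\ne\emptyset$. In that case the first vertex of $A$ precedes the first vertex of $B$ in $\sigma$. Hence dependence is acyclic, and no block depends on itself.

The decoder collects constraints in a digraph $P_A$ on the children of each inner block $A$. To \emph{require $X$ before $Y$}, for disjoint blocks $X$ and $Y$, it finds their lowest common ancestor $A$. It then adds to $P_A$ an arc from the child containing $X$ to the child containing $Y$. The full procedure is in Figure~\ref{fig:decoder}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.93\textwidth}\small
\textsc{Input}: A graph $G$, a partial order $P$ on $V(G)$, and an advice string.\\
\textsc{Output}: A plan.
\begin{enumerate}[1.]
\item Decode the block tree (Lemmas~\ref{lem:partitions} and~\ref{lem:heads}) and the sets $F_B$ (Lemma~\ref{lem:pivots}).
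\item Start with no arcs in any $P_A$, and require
\begin{enumerate}[(a)]
\item $u$ before $v$, whenever $u$ precedes $v$ in $P$;
\item the head before the tail, in each headed block;
\item $B$ before $y$, for all $B$ and $y$ as in (P2);
\item $x$ before $B$, for each sorted block $B$ and each $x\in F_B$.
\end{enumerate}
\item Arrange the sorted blocks so that each comes before all those it depends on. For each sorted block $B$ in this order:
\begin{enumerate}[(a)]
\item obtain $E_B$ by applying Lemma~\ref{lem:sparse} to $P_B$;
\item decode the pivots of the arcs of $E_B$ (Corollary~\ref{cor:bases} with $U=F_B$);
\item for each arc $(X,Y)$ of $E_B$, require its pivot before every other vertex outside $B$ that distinguishes the representatives of $X$ and $Y$.
\end{enumerate}
\item Set $E_A=P_A$ for each inner block $A$ that is not sorted.
\end{enumerate}
\end{minipage}}
\caption{The decoder for \textsc{lbfs} plans.}
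\label{fig:decoder}
\end{figure}

\begin{lemma}\label{lem:complete}
On a suitable advice string of $O(n)$ bits, the decoder returns a plan that generates $\sigma$ and has $u\prec v$ whenever $u$ precedes $v$ in $P$.
\end{lemma}
\begin{proof}
Step~1 costs $O(n)$ bits. All requirements of step~2 hold in $\sigma$. For (c), note that $y$ is not before $B$ by the definition of the block tree of $\sigma$, and that $B$ is an interval.

Consider the iteration of step~3 for $B$. By induction, all requirements made so far hold in $\sigma$. Thus Lemma~\ref{lem:sparse} applies to $P_B$ and the order of the children of $B$ in $\sigma$. It costs $42r(B)$ bits and gives at most $18r(B)$ arcs. The pivot of an arc is the first of those vertices of $F_B$ that distinguish the two representatives. Hence step~3(b) costs at most $|F_B|+18r(B)\le19r(B)$ bits. The requirements of step~3(c) hold in $\sigma$ by the definition of a pivot. In total, step~3 costs $O(\sum_B r(B))=O(n)$ bits.

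Step~3(c) adds arcs to $P_A$ only if $A$ contains a vertex of $F_B$. If such a block $A$ is sorted, it is processed after $B$. So the digraph $P_A$ of a sorted block never changes after it has been sparsified, and in the end $E_A$ implies $P_A$ for every inner block $A$. Therefore $X\prec Y$ whenever the decoder has required $X$ before $Y$.

Each $E_A$ is respected by $\sigma$ and hence acyclic. Step~2(a) gives the assertion about $P$. Conditions (P1)--(P3) follow from steps 2(b)--(d), and (P4) from steps 2(d) and~3(c). Finally, the traversal produces $\sigma$ if it follows $\sigma$ at the blocks that are not sorted, because at a sorted block $\sigma$ already has the children in lexicographic order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plans}]
Let $cn$ bound the length of the advice in Lemma~\ref{lem:complete}. We run the decoder on each string of $cn$ bits in turn, and abandon a run if it meets a step that cannot be executed or exceeds its polynomial time bound. We report an output if it is a plan in which $\prec$ contains $P$. By Lemma~\ref{lem:sound}, the reported plans generate only \textsc{lbfs} orderings that extend $P$. By Lemma~\ref{lem:complete}, they generate all of them.
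\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every plan generates at least one ordering, and the traversal finds one in polynomial time. Hence an \textsc{lbfs} ordering extending $P$ exists if and only if the list of Theorem~\ref{thm:plans} is nonempty. For the end vertex problem, let $P$ put every other vertex before $z$.
\end{proof}

\section{Lexicographic depth-first search on general graphs}

Once \textsc{lbfs} has distinguished two vertices, it never compares them again. \textsc{Ldfs} may reverse its preference at every step, so the same unvisited vertices can be used to test many constraints. Our reduction lets the search choose some permutations, read them back several times, and test what it reads. The idea of compressing an instance by grouping its variables follows Cygan et al.~\cite{cygan}, and that of embedding constraints into a Hamming graph follows Marx~\cite{marx}.

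We begin with an intermediate problem. Let $p$ be an odd prime and $k=p(p-1)/2$. A \emph{point} is an element of $\{0,\ldots,k-1\}^4$. A \emph{row in direction $j$} is a set of $k$ points that differ only in the $j$th coordinate. A \emph{grid instance} is a binary \textsc{csp} whose variables are the points, whose values are in $\mathbb F_p$, and in which every constraint is on two points of a common row.

\begin{lemma}\label{lem:grid}
Let $\varepsilon=1/(256\Delta)$. An instance as in Theorem~\ref{thm:ldfs} can be transformed in polynomial time into an equivalent grid instance with $k^4=O(N\log q/\log N)$.
\end{lemma}
\begin{proof}
We use a classical routing argument~\cite{benes}. Suppose that each element of $\{0,\ldots,k-1\}^d$ is the source of at most $L$ packets and the target of at most $L$ packets. Then the packets can be delivered in $2d-1$ rounds, with each packet changing at most one coordinate per round, and with at most $L$ packets at any place after each round. This is clear for $d=1$. For $d>1$, drop the first coordinates of the source and the target of each packet, and join the results by an edge of a bipartite multigraph. Its degrees are at most $kL$. By K\"onig's theorem, its edges can be divided into $k$ classes of $L$ matchings each. In the first round, change the first coordinate of each packet to the number of its class. Then route each class by induction, and correct the first coordinates in the last round.

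Let $k_0=N\log q/(\varepsilon\log N)\le N$, and choose the smallest odd prime $p$ with $k^4\ge k_0$. By Bertrand's postulate, $k^4=O(k_0)$. Distribute the variables among the points so that each point gets at most
\[
b=\lceil N/k_0\rceil\le2\varepsilon\log N/\log q
\]
of them. For each constraint on variables $u$ and $v$, route a packet from the point of $u$ to the point of $v$, with $d=4$ and $L=\Delta b$. Place a copy of $u$ at the position of the packet after each of the seven rounds. Require each copy to equal its predecessor, and move the constraint to the last copy and $v$.

A point now holds at most $8\Delta b$ variables. Their joint value can be encoded in $\mathbb F_p$, because
\[
q^{8\Delta b}\le N^{1/16}\le(N/\log N)^{1/8}\le k_0^{1/8}\le p.
\]
Here we use $N\ge16$, which follows from $N^\varepsilon\ge2$. Each constraint concerns either one point or two points in a row. A constraint on one point, including the validity of the encoding, can be written as a constraint on that point and another in the same row.
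\end{proof}

We next encode assignments by permutations. A \emph{diagonal} is a maximal sequence of points in which each is obtained from the previous one by adding $(1,1,1,1)$. The diagonals partition the points, and there are at most $4k^3$ of them. A \emph{token} is an element of $\mathbb F_p^2$. The token $(\alpha_1,\alpha_2)$ gives a point $x$ the value $\alpha_1+x_1\alpha_2 \bmod p$. Given an ordering $\pi_D$ of the tokens for each diagonal $D$, we obtain an assignment by handing the $i$th token of $\pi_D$ to the $i$th point of $D$.

\begin{proposition}\label{prop:tokens}
Every assignment of values to the points arises in this way.
\end{proposition}
\begin{proof}
We need distinct suitable tokens for the points of a diagonal. The tokens suitable for a point $x$ form a line in $\mathbb F_p^2$, and different residues of $x_1$ modulo $p$ give different lines. So each line belongs to at most $k/p\le p/2$ points of the diagonal. Consider a subset of the diagonal with $\ell$ distinct lines, and let $\ell'=\min\{\ell,p\}$. It has at most $\ell'p/2$ points, since $k\le p^2/2$. Any $\ell'$ distinct lines cover at least $\ell'p-\binom{\ell'}2\ge\ell'p/2$ tokens. Hall's theorem now applies.
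\end{proof}

For $j\in\{1,2,3,4\}$, let $j'$ be the next direction cyclically. The \emph{$j$-color} of a point $x$ is $x_j-x_{j'}\bmod k$. It is constant on each diagonal, and the points of a row in direction $j$ have distinct $j$-colors.

For each diagonal $D$ we create five \emph{stacks} $S(D,0),\ldots,S(D,4)$. Each is an independent set with one vertex for every token. The vertices of $S(D,0)$ are \emph{originals}. For $j\ge1$, those of $S(D,j)$ are \emph{copies}, and their color is the $j$-color of $D$. We shall force the search to execute the following program of \emph{read}, \emph{mark}, and \emph{test} instructions.
\begin{enumerate}[1.]
\item Read each stack $S(D,0)$ a total of $p^2$ times.
\item For $j=1,\ldots,4$, go through the rows in direction $j$ in nondecreasing order of coordinate $j'$. For each row, mark; then read $S(D,j)$ once for each diagonal $D$ that meets the row; then test.
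\item Add reads until every stack has been read exactly $p^2$ times.
\end{enumerate}
In part~2, the $i$th read of $S(D,j)$ is made for the $i$th point of $D$. Since $p^2\le3k$, the number $T$ of instructions is $O(k^4)$.

Besides the stacks, the graph has the following vertices and edges.
\begin{itemize}
\item Each original is adjacent to its four copies, i.e., those with the same diagonal and token. Each stack vertex $d$ is adjacent to a \emph{partner} $d^+$ of its own.
\item There is a \emph{checker} for each pair $\{(a,\alpha),(b,\beta)\}$, where $a\ne b$ are colors and $\alpha,\beta$ are tokens. It is adjacent to all copies, except those of color $a$ with a token other than $\alpha$ and those of color $b$ with a token other than $\beta$. The checkers and a vertex $z$ form a clique.
\item There are \emph{controls} $c_1,\ldots,c_M$, where $M=10T+10$. Two controls are adjacent if their indices differ by at most three, subject to the changes below. The control $c_M$ is adjacent to all checkers, and $c_1$ is adjacent to $z$.
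\item A vertex $s$ is adjacent only to $c_1$. A vertex $w$ is adjacent to all other vertices except $s$.
\end{itemize}
The $i$th instruction is \emph{placed at} $h=10i$, and it changes the graph as follows.
\begin{itemize}
\item \emph{Read $S$.} Join the vertices of $S$ to $c_h$, $c_{h+1}$, and $c_{h+2}$. Join their partners to $c_{h-1}$ and $c_{h+3}$. Delete the edge $c_hc_{h+3}$.
\item \emph{Mark.} Join $c_h$ to all checkers.
\item \emph{Test}, with the preceding mark placed at $g$. Call the checker $\{(a,\alpha),(b,\beta)\}$ \emph{armed} if handing $\alpha$ and $\beta$ to the points of colors $a$ and $b$ in the current row violates a constraint. Join $c_h$ to $z$ and to the armed checkers. Join $c_{h+1}$ to all copies. Add the edge $c_gc_{h+2}$, and delete $c_{h-2}c_{h+1}$, $c_{h-1}c_{h+1}$, and $c_{h-1}c_{h+2}$.
\end{itemize}
There are $O(p^2k^3)$ stack vertices and partners and at most $k^2p^4$ checkers. Thus the graph has $O(k^4)$ vertices.

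We say that a search \emph{starts properly} if it first visits $s$ and $c_1$, in either order, and then $c_2,c_3,c_4,w$, in any order. For example, $s,c_1,c_2,c_3,c_4,w$ is a valid beginning of an \textsc{ldfs}.

\begin{proposition}\label{prop:start}
Every \textsc{ldfs} that ends with $z$ starts properly.
\end{proposition}
\begin{proof}
We have $N(s)\subseteq N(z)$, and $s$ precedes $z$. By \eqref{eq:max}, $s$ precedes $w\in N(z)\setminus N(s)$. Applying \eqref{eq:max} to $s$ and $w$ now shows that only $c_1$ can precede $s$. Thus $s$ and $c_1$ are the first two vertices. The other neighbors of $c_1$ are $z$ and the clique $\{c_2,c_3,c_4,w\}$. An unvisited vertex of this clique is adjacent to $c_1$ and to all visited vertices of the clique. By \eqref{eq:max}, and since $z$ is last, the whole clique is visited next.
\end{proof}

\begin{lemma}\label{lem:program}
An \textsc{ldfs} that starts properly visits the remaining controls in order, for as long as no test fails. Here a test \emph{fails} if an armed checker is adjacent to all copies visited since the preceding mark. Moreover:
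\begin{enumerate}[(i)]
\item The only vertices visited between these controls are a vertex $d\in S$ and its partner $d^+$, for each read of a stack $S$. If $S$ consists of originals, $d$ can be any of its unvisited vertices. Otherwise $d$ is the unvisited vertex of $S$ whose original was visited latest.
\item The search ends with $z$ if and only if no test fails.
\end{enumerate}
\end{lemma}
\begin{proof}
After the first six vertices, the visited neighbors of $c_5$ are $c_2,c_3,c_4,w$. Those of $z$ are $c_1$ and $w$, and those of any other unvisited vertex lie in $\{c_3,c_4,w\}$. So $c_5$ is next. Then come $c_6$ and $c_7$: each has all the visited neighbors of any other unvisited neighbor of the preceding control, and one more.

Suppose that the last three visited vertices are $c_{i-3},c_{i-2},c_{i-1}$, and that $c_i$ is adjacent to all of them. Then $c_i$ is next. Indeed, no later control is adjacent to all three. Among the other unvisited vertices, only stack vertices are adjacent to three consecutive controls. These are $c_h,c_{h+1},c_{h+2}$ for a read placed at $h$, in which case $c_hc_{h+3}$ is not an edge. This observation covers every step up to $c_M$ except those considered below.

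Consider a read of $S$ placed at $h$, at the moment when $c_{h+2}$ has just been visited.
\begin{itemize}
\item The unvisited vertices adjacent to $c_h,c_{h+1},c_{h+2}$ are those remaining in $S$, so one of them, $d$, is next. If they are originals, they have the same visited neighbors, because no copy has been visited. If they are copies, only their originals distinguish them. This gives the rule in (i).
\item No unvisited neighbor of $d$ is adjacent to $c_h$, $c_{h+1}$, or $c_{h+2}$, and only $d^+$ is adjacent to $c_{h-1}$. So $d^+$ is next.
\item The unvisited neighbors of $d^+$ are $c_{h+3}$ and possibly some controls of index at least $h+9$. None is adjacent to $d$, and only $c_{h+3}$ is adjacent to $c_{h+2}$. So $c_{h+3}$ is next.
\item The unvisited neighbors of $c_{h+3}$ are $c_{h+4},c_{h+5},c_{h+6}$, and the remaining partners of $S$. None is adjacent to $d^+$ or $d$, and only $c_{h+4}$ is adjacent to both $c_{h+2}$ and $c_{h+1}$. So $c_{h+4}$ is next. It is followed by $c_{h+5}$, its only unvisited neighbor adjacent to both $c_{h+3}$ and $c_{h+2}$.
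\end{itemize}

Now consider a test placed at $h$, with its mark at $g$, at the moment when $c_h$ has just been visited. The candidates are its unvisited neighbors: $c_{h+1},c_{h+2},c_{h+3}$, $z$, and the armed checkers. None of them is adjacent to a control or a partner visited strictly between $c_g$ and $c_h$. The other vertices visited in this period are $k$ copies. The control $c_{h+1}$ is adjacent to all these copies, while $c_{h+2}$, $c_{h+3}$, and $z$ are adjacent to none.

If the test does not fail, then $c_{h+1}$ is next. The unvisited common neighbors of $c_h$ and $c_{h+1}$ are $c_{h+2}$ and $c_{h+3}$. The only visited vertex that distinguishes them is $c_g$, so $c_{h+2}$ follows.

If the test fails, then a checker responsible for the failure is preferred to $c_{h+1}$, because it is adjacent to $c_g$ and $c_{h+1}$ is not. Hence an armed checker is next. From then on, as long as $z$ is unvisited, the unvisited vertices adjacent to $c_h$ and to everything visited after it are $z$ and the remaining armed checkers. Thus $z$ is visited before $c_{h+1}$, and it is not last.

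Finally, suppose that no test fails. Once $c_M$ has been visited, only the checkers and $z$ remain. The checkers form a clique in $N(c_M)$, and $z\notin N(c_M)$. So $z$ is last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldfs}]
Apply Lemma~\ref{lem:grid} and build the graph above. This takes polynomial time, and the graph has $O(k^4)=O(N\log q/\log N)$ vertices.

Consider an \textsc{ldfs} that starts properly, and let $\pi_D$ be the reverse of the order in which it visits the tokens of $S(D,0)$. By Lemma~\ref{lem:program}(i), the search can realize any family of orderings $\pi_D$, and for $j\ge1$ it reads $S(D,j)$ in the order $\pi_D$. So the copies read for a row carry the tokens that these orderings hand to its points. The checker $\{(a,\alpha),(b,\beta)\}$ is adjacent to all these copies if and only if the points of colors $a$ and $b$ receive $\alpha$ and $\beta$, respectively. Hence no test fails if and only if the resulting assignment satisfies the grid instance.

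If the instance is satisfiable, then Proposition~\ref{prop:tokens} and Lemma~\ref{lem:program}(ii) give an \textsc{ldfs} that ends with $z$. Conversely, an \textsc{ldfs} that ends with $z$ starts properly by Proposition~\ref{prop:start} and fails no test by Lemma~\ref{lem:program}(ii), so it yields a satisfying assignment.
\end{proof}

\end{document}
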